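\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\alp}{\tilde\alpha}
\newcommand{\bet}{\tilde\beta}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\mot}{\text{\rm 31-2}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\gap}{\square}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The three-parameter PASEP partition function\\ as a constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Josuat-Verg\`es obtained a closed formula for the partition function of the partially
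asymmetric exclusion process with three parameters and a fugacity. We derive it from the
Matrix Ansatz in one page. The Pascal rule for $q$-trinomial coefficients gives the normal
form of a resolvent, and the formula is the constant term of this resolvent multiplied by a
Laurent polynomial. No lattice paths, rook placements, orthogonal polynomials or summation
theorems are used.

We also give a short independent proof of his interpretation of the partition function by
right-to-left minima, right-to-left maxima, ascents and 31-2 patterns of permutations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The PASEP partition function}

In the partially asymmetric simple exclusion process (PASEP), particles move on a row of $N$
sites, with at most one particle per site. They arrive at the left end with rate $\alpha$,
leave from the right end with rate $\beta$, and jump to the right and to the left with rates
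$1$ and $q$. The Matrix Ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP} expresses the
stationary distribution through operators $D$ and $E$, a vector $\ket V$ and a linear form
$\bra W$ satisfying
\begin{equation}\label{ansatz}
  DE-qED=D+E,\qquad \alpha\bra WE=\bra W,\qquad \beta D\ket V=\ket V,\qquad \braket WV=1.
\end{equation}
The weight of a state is $\bra WX\ket V$, where the word $X$ has a letter $D$ for each
particle and a letter $E$ for each empty site. With a variable $y$ marking particles, the
partition function is
\begin{equation}\label{ZN}
  Z_N=\bra W(yD+E)^N\ket V.
\end{equation}
The first relation in \eqref{ansatz} rewrites any word as a combination of words $E^jD^k$, and
the other three evaluate these. So $\bra WX\ket V$ and $Z_N$ are the same for all solutions
of \eqref{ansatz}. A solution is constructed in Section~\ref{perms}.

We treat $\alpha,\beta,y,q$ as indeterminates. We write $[n]_q=1+q+\dots+q^{n-1}$,
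$(q)_n=(1-q)\cdots(1-q^n)$ and $\qbin nk=(q)_n/\big((q)_k(q)_{n-k}\big)$. The binomial
coefficient $\binom Nj$ is $0$ unless $0\le j\le N$.

\subsection{The closed formula}

Our main purpose is to give a simple proof of the following result. Its case $y=1$ is due to
Blythe, Evans, Colaiori and Essler \cite{BECE}.

\begin{thm}[{Josuat-Verg\`es \cite[Theorem 1.3.1]{JV}}]\label{formula}
Put $\alp=\frac{1-q}\alpha-1$ and $\bet=\frac{1-q}\beta-1$. Then
\begin{equation}\label{Z}
  Z_N=\frac1{(1-q)^N}\sum_{n=0}^N R_{N,n}(y,q)\,B_n(\alp,\bet,y,q),
\end{equation}
where
\begin{gather*}
  R_{N,n}(y,q)=\sum_{i=0}^{\lfloor\frac{N-n}2\rfloor}(-y)^iq^{\binom{i+1}2}\qbin{n+i}i
  \sum_{j=0}^{N-n-2i}y^j\Big(\tbinom Nj\tbinom N{n+2i+j}-\tbinom N{j-1}\tbinom N{n+2i+j+1}\Big),\\
  B_n(\alp,\bet,y,q)=\sum_{k=0}^n\qbin nk\alp^k(y\bet)^{n-k}.
\end{gather*}
\end{thm}

There are two proofs in \cite{JV}. The first splits a weighted Motzkin path into a pair of
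paths, and counts each of them with the help of earlier results. The second finds the normal
form of the powers of a shifted operator. Its coefficients are alternating sums, which are
checked against a recurrence going back to Touchard. The shift is then removed by a binomial
transform, which is evaluated by counting Motzkin prefixes. Cigler \cite[Section~4]{Cig10}
gives a variant of this normal form in terms of $q$-Lucas polynomials. For the moments of
Al-Salam-Chihara polynomials, which correspond to $y=1$, Kim and Stanton \cite{KS} give a
proof by basic hypergeometric series and a proof by a sign-reversing involution.

We put a resolvent in normal form instead of a power. Each coefficient is then a single
$q$-trinomial coefficient, up to a sign and powers of $q$ and $y$, and the only identity to
check is
\begin{equation}\label{pascal}
  1-q^{i+j+k}=(1-q^j)+q^j(1-q^k)+q^{j+k}(1-q^i).
\end{equation}
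The sum over $j$ in $R_{N,n}$ needs no evaluation: it appears directly as a coefficient of
$(1-yz^2)(1+z^{-1})^N(1+yz)^N$.

Several ideas in this proof come from earlier work. The shift of $D$ and $E$ to a
$q$-oscillator algebra is standard \cite{BECE,TS,JV}. The coefficients of the resolvent are
Chebyshev polynomials, and expanding powers in these polynomials is a known way to reach
formulas of Touchard--Riordan type \cite{CZ,Sz}; its combinatorial counterpart is Penaud's
decomposition \cite{JR}. The closest results to our Lemma~\ref{resolvent} are Cigler's formula
for $q$-Fibonacci polynomials (\cite{Cig03}, see also \cite[Section~4]{CZ}), which is its part
with $k=0$, and the evaluation of a sum over paths by the same $q$-trinomial coefficients in
\cite[Section~3]{KS}. The point here is that the full operator identity can be checked in a
few lines, and that the theorem follows from it at once. None of these results is assumed.

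\subsection{The interpretation by permutations}

\begin{defn}
Write $\sigma\in\mathfrak S_{N+1}$ as a word $\sigma_1\cdots\sigma_{N+1}$.
\begin{itemize}
\item $s(\sigma)$ counts the letters larger than all letters on their right (right-to-left
  maxima), and $t(\sigma)$ counts those smaller than all letters on their right
  (right-to-left minima).
\item $\asc(\sigma)$ is one plus the number of $i\le N$ with $\sigma_i<\sigma_{i+1}$.
\item $\mot(\sigma)$ counts the pairs $(i,j)$ with $i+1<j$ and
  $\sigma_{i+1}<\sigma_j<\sigma_i$.
\item $X(\sigma)$ is the word $X_N\cdots X_1$, where $X_k=E$ if the letter $k$ immediately
  follows a larger letter in $\sigma$, and $X_k=D$ otherwise.
\end{itemize}
\end{defn}

\begin{thm}[{Josuat-Verg\`es \cite[Theorem 3.3.3 and Remark 3.3.4]{JV}}]\label{interp}
For every word $X$ of length $N$ in $D$ and $E$,
\begin{equation}\label{state}
  \bra WX\ket V=\sum_{\sigma\in\mathfrak S_{N+1},\ X(\sigma)=X}
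  \alpha^{1-s(\sigma)}\beta^{1-t(\sigma)}q^{\mot(\sigma)}.
\end{equation}
Consequently,
\begin{equation}\label{Zperm}
  Z_N=\sum_{\sigma\in\mathfrak S_{N+1}}
  \alpha^{1-s(\sigma)}\beta^{1-t(\sigma)}y^{\asc(\sigma)-1}q^{\mot(\sigma)}.
\end{equation}
\end{thm}

The proof in \cite{JV} starts from the permutation tableaux theorem of Corteel and Williams
\cite{CW}, and follows four statistics through four bijections. We keep only the insertion
procedure of Fran\c con and Viennot \cite{FV}, and check that its transfer operators solve
\eqref{ansatz}. Corteel and Nunge \cite{CN} took a similar approach, with two species of
particles, when $\alpha=\beta=1$. To allow arbitrary $\alpha$ and $\beta$ we record one more
piece of information, namely whether the last letter of $\sigma$ has been inserted.

\medskip
Section~\ref{ct} contains the whole proof of Theorem~\ref{formula}, and Section~\ref{perms}
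the whole proof of Theorem~\ref{interp}. Section~\ref{end} collects a few remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A derivation of $Z_N$ as a constant term}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{ct}

\subsection{The normal form of the resolvent}

Let $d=y\big((1-q)D-1\big)$ and $e=(1-q)E-1$. The relations \eqref{ansatz} give
\begin{equation}\label{de}
  de=q\,ed+y(1-q),\qquad \bra We=\alp\bra W,\qquad d\ket V=y\bet\ket V.
\end{equation}
For $i,j,k\ge0$ put
\[
  c_{i,j,k}=(-1)^iq^{\binom{i+1}2}\frac{(q)_{i+j+k}}{(q)_i(q)_j(q)_k},
\]
and let $c_{i,j,k}=0$ if an index is negative. Let $z$ be a variable commuting with $d$ and $e$.

\begin{lem}\label{resolvent}
The power series $G=\sum_{i,j,k\ge0}c_{i,j,k}\,y^ie^jd^k\,z^{2i+j+k}$ satisfies
\[
  (1-ze-zd+yz^2)\,G=1.
\]
\end{lem}

\begin{proof}
By induction on $j$, \eqref{de} gives $de^j=q^je^jd+y(1-q^j)e^{j-1}$. So the left-hand side is
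the sum of the monomials $y^ie^jd^kz^{2i+j+k}$ with coefficients
\[
  c_{i,j,k}-c_{i,j-1,k}-q^jc_{i,j,k-1}-(1-q^{j+1})c_{i-1,j+1,k}+c_{i-1,j,k}.
\]
This is $1$ when $i=j=k=0$. Suppose that $r=i+j+k>0$. Since
$(1-q^{j+1})c_{i-1,j+1,k}=(1-q^r)c_{i-1,j,k}$, the last two terms add up to $q^rc_{i-1,j,k}$.
With $\kappa=c_{i,j,k}/(1-q^r)$ we have
\[
  c_{i,j-1,k}=(1-q^j)\kappa,\qquad c_{i,j,k-1}=(1-q^k)\kappa,\qquad
  q^rc_{i-1,j,k}=-q^{j+k}(1-q^i)\kappa,
\]
also when $i$, $j$ or $k$ is $0$. Hence the coefficient vanishes by \eqref{pascal}.
\end{proof}

\subsection{The constant term}

\begin{proof}[Proof of Theorem~\ref{formula}]
Put
\[
  Y=(1-q)(yD+E)=1+y+d+e,\qquad L=(1+z^{-1})(1+yz),\qquad P_N=(1-yz^2)L^N.
\]
By the binomial theorem, the coefficient of $z^{-m}$ in $P_N$ is
\[
  p_{N,m}=\sum_{j\ge0}y^j\Big(\tbinom Nj\tbinom N{m+j}-\tbinom N{j-1}\tbinom N{m+j+1}\Big).
\]
The terms with $j>N-m$ are zero, and for $m=-1$ all terms are zero.

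Lemma~\ref{resolvent} says that $(L-Y)G=z^{-1}$. Multiplying by $P_N$, we get
\[
  P_{N+1}G-YP_NG=z^{-1}P_N.
\]
Let $\CT$ denote the coefficient of $z^0$. As $\CT(z^{-1}P_N)=p_{N,-1}=0$, we have
$\CT(P_{N+1}G)=Y\CT(P_NG)$. Since $\CT(P_0G)=1$, it follows that
\begin{equation}\label{normal}
  Y^N=\CT(P_NG)=\sum_{2i+j+k\le N}p_{N,2i+j+k}\;c_{i,j,k}\,y^ie^jd^k.
\end{equation}
Now $\bra WY^N\ket V=(1-q)^NZ_N$, and $\bra We^jd^k\ket V=\alp^j(y\bet)^k$ by \eqref{de}. With
$n=j+k$ we have $c_{i,j,k}=(-1)^iq^{\binom{i+1}2}\qbin{n+i}i\qbin nj$. So \eqref{normal} gives
\[
  (1-q)^NZ_N=\sum_{n=0}^N
  \Bigg(\sum_{i=0}^{\lfloor\frac{N-n}2\rfloor}(-y)^iq^{\binom{i+1}2}\qbin{n+i}i\,p_{N,n+2i}\Bigg)
  \Bigg(\sum_{j=0}^n\qbin nj\alp^j(y\bet)^{n-j}\Bigg),
\]
which is \eqref{Z}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A solution of the Matrix Ansatz built on permutations}
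%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{perms}

\subsection{Inserting the letters in increasing order}

For $\sigma\in\mathfrak S_{N+1}$ and $0\le k\le N+1$, let $\sigma^{(k)}$ be the word obtained
from $\sigma$ by replacing each maximal run of letters larger than $k$ with a \emph{gap}
$\gap$. For example, $\sigma=4371265$ gives
\[
  \gap,\quad \gap1\gap,\quad \gap12\gap,\quad \gap3\gap12\gap,\quad 43\gap12\gap,\quad
  43\gap12\gap5,\quad 43\gap1265,\quad 4371265.
\]
The $k$th \emph{step}, from $\sigma^{(k-1)}$ to $\sigma^{(k)}$, replaces one gap with
\[
  k\ \text{ or }\ k\gap\quad(\text{type }D),\qquad\qquad
  \gap k\ \text{ or }\ \gap k\gap\quad(\text{type }E).
\]
Conversely, any $N+1$ such steps leading from $\gap$ to a word without gaps come from exactly
one permutation, namely the final word. For $k\le N$, the type of step $k$ is the letter $X_k$
of $X(\sigma)$. The last step always has type $D$.

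We give step $k$ the weight $q^g$, where $g$ is the number of gaps to the left of the replaced
gap. We multiply this weight
\begin{itemize}
\item by $\beta^{-1}$ if the replaced gap ends the word, and its replacement ends with $\gap$;
\item by $\alpha^{-1}$ if the replaced gap is the rightmost gap but does not end the word, and
  its replacement ends with $k$.
\end{itemize}

\begin{lem}\label{weights}
The product of the weights of the steps of $\sigma$ is
$\alpha^{1-s(\sigma)}\beta^{1-t(\sigma)}q^{\mot(\sigma)}$.
\end{lem}

\begin{proof}
The right ends of the $g$ gaps are exactly the adjacent pairs $\sigma_i\sigma_{i+1}$ to the
left of $k$ with $\sigma_i>k>\sigma_{i+1}$. So the exponents of $q$ add up to $\mot(\sigma)$.
The letter $k$ is a right-to-left minimum if and only if the replaced gap ends
$\sigma^{(k-1)}$. It is a right-to-left maximum if and only if $\sigma^{(k)}$ has no gap to the
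right of $k$. Thus $\beta^{-1}$ marks the minima that are not maxima, and $\alpha^{-1}$ marks
the maxima that are not minima. Only the last letter of $\sigma$ is both.
\end{proof}

\subsection{The transfer operators}

Take the vector space with basis $u_1,u_2,\dots$ and $v_0,v_1,\dots$. The vector $u_h$ stands
for a word with $h$ gaps that ends with a gap, and $v_h$ for a word with $h$ gaps that ends
with a letter. Summing over the steps of type $D$ gives the operator defined by $Dv_0=0$ and,
for $h\ge1$,
\begin{equation}\label{D}
\begin{aligned}
  Du_h&=[h-1]_q\,(u_{h-1}+u_h)+q^{h-1}(v_{h-1}+\beta^{-1}u_h),\\
  Dv_h&=[h-1]_q\,(v_{h-1}+v_h)+q^{h-1}(\alpha^{-1}v_{h-1}+v_h).
\end{aligned}
\end{equation}
In each line the second term comes from the rightmost gap. The first term comes from the other
gaps, and is absent when $h=1$. A step of type $E$ differs from a step of type $D$ only by an
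extra gap just before $k$. So summing over these steps gives
\[
  E=SD,\qquad\text{where } Su_h=u_{h+1},\quad Sv_h=v_{h+1}.
\]
Finally let $\ket V=u_1$, and let $\braket Ww$ be the coefficient of $v_0$ in $Dw$. Thus
$\bra W$ is $1$ on $u_1$, $\alpha^{-1}$ on $v_1$, and $0$ on the other basis vectors. Since
$D$, $E$ and $\bra W$ all vanish on $v_0$, they are defined on the quotient space modulo $v_0$.

\begin{lem}\label{solution}
On this quotient space, the relations \eqref{ansatz} hold.
\end{lem}

\begin{proof}
From \eqref{D} and $[h]_q=1+q[h-1]_q$, the operator $DS-qSD-1-S$ vanishes on $u_h$ and $v_h$
for $h\ge1$. It sends $v_0$ to $(\alpha^{-1}-1)v_0$. Composing it on the right with $D$, we see
that $DE-qED-D-E$ takes its values in the span of $v_0$.

For any $w$, the number $\bra WS\ket w$ is $\alpha^{-1}$ times the coefficient of $v_0$ in
$w$. Replacing $w$ with $Dw$ gives $\bra WE=\alpha^{-1}\bra W$. Lastly,
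$D\ket V=\beta^{-1}\ket V+v_0$ and $\braket WV=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interp}]
By Lemma~\ref{solution} we may compute $\bra WX\ket V$ with the operators above. It is then
the coefficient of $v_0$ in $DXu_1$, which is the total weight of the step sequences of the
permutations with $X(\sigma)=X$. Lemma~\ref{weights} gives \eqref{state}. The number of letters
$E$ in $X(\sigma)$ is the number of descents of $\sigma$, so the number of letters $D$ is
$\asc(\sigma)-1$. Summing over $X$, with a factor $y$ for each $D$, gives \eqref{Zperm}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{end}

The shape of $G$ is easy to anticipate. For commuting $d$ and $e$ and $q=1$,
Lemma~\ref{resolvent} is the multinomial expansion of $1/(1-ze-zd+yz^2)$. The deformation
replaces multinomial coefficients with their $q$-analogues and inserts the factor
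$q^{\binom{i+1}2}$. This also accounts for the mixture of coefficients in \eqref{Z}: the
$q$-binomial ones come from $G$, which does not depend on $N$, and the ordinary ones come from
$P_N$, which does not depend on $q$.

The proof of \eqref{normal} uses only the relation $DE-qED=D+E$, so this normal form holds
whatever the boundary conditions. The same proof works with $Y=d+e$ and $L=z^{-1}+yz$. Then
$p_{N,m}$ becomes $y^\ell\big(\binom N\ell-\binom N{\ell-1}\big)$ if $N-m=2\ell$, and $0$ if
$N-m$ is odd; it still vanishes for $m=-1$. At $y=1$, the number $2^{-N}\bra W(d+e)^N\ket V$ is
the $N$th moment of the Al-Salam-Chihara polynomials with parameters $\alp$ and $\bet$
(see \cite{TS} and \cite[Section~6]{JV}), and we recover the formula of
\cite[Theorem~6.1.1]{JV} for these moments.

The proof in Section~\ref{ct} is algebraic. It does not replace the path decomposition of
\cite{JV} as a bijective explanation of the products $R_{N,n}B_n$.

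\end{document}
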